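\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Mst}{\cM^{\mathrm{st}}}
\newcommand{\Mbar}{\cM^{\mathrm{bar}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
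\newtheorem{example}[theorem]{Example}

\title{Sharp moment conditions for the circle packing and Riemann uniformization of planar maps in an ergodic scale-free environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holden and Yu showed that a triangulation drawn in an ergodic scale-free environment is, at large scales, a linear image of its circle packing and of its Riemann uniformization. They assume a moment bound with the fourth power of the degree, and connectivity along lines. We prove that the circle packing requires no condition on the degrees, that a logarithm of the degree suffices for the uniformization, and that both resulting moment conditions are optimal. We replace connectivity along lines by a weaker property which is necessary and sufficient. For general planar maps that are connected along lines, the same moment conditions suffice, with no assumption on the faces.
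\end{abstract}

\tableofcontents

\section{Introduction}

A planar map has no preferred drawing, but it does carry natural discrete conformal structures. Two of the most studied come from its \emph{circle packing} and from the \emph{Riemann uniformization} of the surface obtained by gluing regular polygons. A random map often comes with a drawing of a different origin, for instance as the dual of a tessellation. One would like to know when this drawing agrees with the conformal ones at large scales.

Holden and Yu~\cite{HY} proved such an agreement in the ergodic scale-free environments of Gwynne, Miller and Sheffield~\cite{GMS}, under a moment bound that involves the fourth power of the degree. In this paper we find the optimal moment bounds. The two embeddings turn out to behave differently: the degree plays no role for the circle packing, while for the uniformization it enters through its logarithm. For triangulations we also find the exact connectivity assumption.

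Before~\cite{HY}, Ivrii and Markovi\'c~\cite{IM} treated circle packings of random Delaunay triangulations, and random quasiconformal maps were homogenized in~\cite{IM,ARST}. Gill and Rohde~\cite{GR} proved parabolicity of the equilateral surface for local limits of finite triangulations. The results of~\cite{HY} are an input to the convergence of tree-weighted maps to Liouville quantum gravity~\cite{HYtree}. See~\cite{HWWM} for circle packings of uniform simple triangulations and~\cite{FK} for the uniformization of Fortuin--Kasteleyn maps. These recent works concern particular models. To our knowledge, the hypotheses of~\cite{HY} were the weakest available for general environments.

Sections~\ref{sec:emb} and~\ref{sec:cells} contain the definitions and Section~\ref{sec:results} the results. An application is given in Section~\ref{sec:appl}, and Section~\ref{sec:outline} describes the proofs.

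\subsection{Discrete conformal embeddings}\label{sec:emb}

A planar map $\cM$ has \emph{whole-plane topology} if it is a connected graph drawn in an oriented surface $M$ homeomorphic to the plane, so that compact sets meet finitely many edges and every face is a disk of finite degree. It is an \emph{infinite plane triangulation} if it has no loops and all faces have degree three. Multiple edges are allowed unless the map is called \emph{simple}. We use two subdivisions. The \emph{stellar subdivision} $\Mst$ has a new vertex $v_f$ in each face $f$, joined to the corners of $f$. The \emph{barycentric subdivision} $\Mbar$ has in addition a vertex $v_e$ on each edge $e$, joined to the new vertices of the faces on its two sides.

A simple infinite plane triangulation is the tangency graph of a family of closed disks $(D_v)$ with disjoint interiors, which we always take to respect the orientation. The union of the triangles spanned by the centers is the \emph{carrier}. By He and Schramm~\cite{HS}, there is a packing whose carrier is $\bbC$ or the unit disk $\bbD$. If the carrier is $\bbC$, the packing is unique up to maps $z\mapsto az+b$, by Schramm~\cite{Sch}. We view a packing as the homeomorphism from $M$ to the carrier that sends $v$ to the center of $D_v$ and is affine on each face. For a simple $2$-connected map $\cM$ that is not assumed to be a triangulation, we follow~\cite{HY} and use the packing of $\Mst$.

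If all faces of $\cM$ have degree at least three, we can instead realize each face as a regular polygon with unit sides. This makes $M$ a Riemann surface, which is called \emph{parabolic} if there is a conformal bijection $M\to\bbC$.

\subsection{Ergodic scale-free cell configurations}\label{sec:cells}

The next two definitions are those of~\cite{GMS,HY}, without the conductances. We write $B_r=B(0;r)$.

\begin{definition}
A \emph{cell configuration} is a locally finite family $\cH$ of compact connected sets with non-empty interior, called cells, together with a planar map $\cM$ whose vertices are the cells. The cells cover $\bbC$, distinct cells meet in sets of zero area, and cells that are adjacent in $\cM$ intersect.
\end{definition}

In this paper $\cM$ always has whole-plane topology. Let $\cH(A)$ be the set of cells meeting $A\subseteq\bbC$. Let $c(H)$ be the center of mass of $H$, and $H_0$ the cell containing $0$. Cell configurations carry the local topology of~\cite[(1.1)]{HY}.

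\begin{definition}
A random cell configuration $\cH$ is \emph{ergodic modulo scaling} if the following hold.
\begin{enumerate}[(i)]
\item There are possibly random squares or disks increasing to $\bbC$, and random $C_j>0$, such that $C_j(\cH-z_j)\to\cH$ in law when $z_j$ is uniform in the $j$th set.
\item Every measurable function of $\cH$ that is invariant under translations and dilations is a.s.\ constant.
\end{enumerate}
\end{definition}

The first condition below is~\cite[Definition 1.4]{HY}. The second is the one we mostly use.

\begin{definition}\label{def:conn}
We say that $\cH$ is \emph{connected along lines} if a.s., for every $\e>0$ and all large $r$, the set $\cH(\ell)$ is connected in $\cM$ for each horizontal or vertical segment $\ell\subseteq B_r$ of length at least $\e r$.

We say that $\cH$ is \emph{asymptotically locally connected} if a.s., for every $\e>0$ and all large $r$, any two intersecting cells of $\cH(B_r)$ are joined by a path in $\cM$ whose cells have a union of diameter at most $\e r$.
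\end{definition}

Under our moment assumption the first condition implies the second (Lemma~\ref{lem:lc}). The second also holds whenever intersecting cells are at bounded graph distance.

\subsection{Main results}\label{sec:results}

Put
\[
\Xi=\frac{\diam(H_0)^2}{\area(H_0)} .
\]

\begin{definition}
The circle packing (resp.\ the uniformization) of $\cH$ is \emph{asymptotically linear} if there is a deterministic real $2\times2$ matrix $\bA$ with $\det\bA=\pm1$ for which the following holds. Almost surely there is a circle packing $\varphi$ with carrier $\bbC$ (resp.\ a conformal bijection $\varphi:M\to\bbC$) such that
\begin{equation}\label{eq:lin}
\lim_{r\to\infty}\frac1r\,\max_{H\in\cH(B_r)}\ \max_{f\ni H}\ \sup_{x\in f}|\varphi(x)-\bA c(H)|=0,
\end{equation}
where $f$ runs over the closed faces of $\cM$ incident to $H$.
\end{definition}

This is the conclusion of the main theorems of~\cite{HY}. It includes parabolicity, it locates the vertices, and it shows that the faces and disks meeting $B_r$ have diameter $o(r)$.

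\begin{theorem}\label{thm:pack}
Let $\cH$ be ergodic modulo scaling, with $\cM$ a simple infinite plane triangulation. Assume that
\begin{equation}\label{eq:m0}
\bbE[\Xi]<\infty .
\end{equation}
Then the circle packing of $\cH$ is asymptotically linear if and only if $\cH$ is asymptotically locally connected.
\end{theorem}

\begin{theorem}\label{thm:unif}
Let $\cH$ be ergodic modulo scaling, with $\cM$ an infinite plane triangulation. Assume that
\begin{equation}\label{eq:m1}
\bbE\big[\Xi\log(1+\deg H_0)\big]<\infty .
\end{equation}
Then the uniformization of $\cH$ is asymptotically linear if and only if $\cH$ is asymptotically locally connected.
\end{theorem}

For comparison, \cite[Theorems 1.6 and 1.7]{HY} assume $\bbE[\Xi\deg(H_0)^4]<\infty$ and connectivity along lines. The relaxed connectivity hypothesis of~\cite[Theorem 5.5]{HY} also implies asymptotic local connectivity.

For general maps, \cite[Theorems 1.8 and 1.9]{HY} require a moment bound with the sixth power of vertex and face degrees, taken over all cells that share a face with $H_0$. Here we keep their connectivity assumption, and show that no condition on the faces is then needed.

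\begin{theorem}\label{thm:general}
Let $\cH$ be ergodic modulo scaling and connected along lines.
\begin{enumerate}[(i)]
\item If $\cM$ is simple and $2$-connected and \eqref{eq:m0} holds, then the circle packing is asymptotically linear.
\item If all faces of $\cM$ have degree at least three and \eqref{eq:m1} holds, then the uniformization is asymptotically linear. Loops and multiple edges are allowed. The same is true if each face of degree $p$ is realized as a round disk of circumference $p$.
\end{enumerate}
\end{theorem}

Removing faces of degree one or two as in~\cite{HY} preserves the assumptions on $\cH$. The statement about round disks was anticipated there. In all three theorems, if $e^{i\theta_0}\cH$ has the law of $\cH$ for some $\theta_0\notin\pi\bbZ$, then $\bA$ may be taken to be the identity or $\mathrm{diag}(1,-1)$.

Neither moment condition can be weakened, even for stationary configurations.

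\begin{theorem}\label{thm:sharp}
Let $\psi:[1,\infty)\to[1,\infty)$ be nondecreasing. In each of the following cases there is a stationary ergodic cell configuration, connected along lines, with the stated properties.
\begin{enumerate}[(i)]
\item If $\liminf_{t\to\infty}\psi(t)/t=0$: the map is the triangular lattice, $\bbE[\psi(\Xi)]<\infty$, and neither the circle packing nor the uniformization is asymptotically linear.
\item If $\liminf_{t\to\infty}\psi(t)/\log t=0$: the map is a simple triangulation, $\Xi$ is bounded, $\bbE[\psi(\deg H_0)]<\infty$, and the uniformization is not asymptotically linear.
\end{enumerate}
\end{theorem}

In case (ii) the circle packing is asymptotically linear by Theorem~\ref{thm:pack}. So the two embeddings of one stationary triangulation can differ at large scales.

\subsection{Applications}\label{sec:appl}

Since \eqref{eq:m0} only involves the shape of one cell, it is often automatic.

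\begin{example}[Tilings by convex polygons]
Let $\cH$ be a locally finite tiling by convex polygons which is ergodic modulo scaling, with two tiles adjacent when they share a segment. The map is simple and $2$-connected. The tiles containing any given point form a connected subgraph, so $\cH$ is connected along lines. By Theorem~\ref{thm:general}, the circle packing is asymptotically linear as soon as $\bbE[\Xi]<\infty$. In particular this holds for every such tiling by squares, whatever the sizes of neighboring squares. The uniformization of a tiling by squares is asymptotically linear if $\bbE[\log\deg H_0]<\infty$.
\end{example}

\subsection{Outline}\label{sec:outline}

\noindent\textbf{Section~\ref{sec:pre}} recalls the ergodic theorem of~\cite{GMS}, which is our only probabilistic input. It also introduces a piecewise affine map $\phi:M\to\bbC$ that records the positions of the cells.

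\medskip\noindent\textbf{Section~\ref{sec:crit}} proves a criterion valid for any conformal structure on $M$: it suffices to find one covariant map close to $\phi$ with finite Dirichlet energy per unit area. The general plan is that of~\cite[Section 4]{HY}, which builds on~\cite{GMS}: construct a harmonic corrector, prove that it is sublinear, and apply Liouville's theorem. The fourth power of the degree enters there through distortion estimates for the individual flowers. We need no such estimates, because we work only with level curves of maps of finite energy.

\medskip\noindent\textbf{Section~\ref{sec:pack}} treats the circle packing. In~\cite{HY} this is done with random walks and Dubejko conductances. We instead regard the packed plane as a conformal structure on $M$, and build the required map from a length metric carried by the doubled disks.

\medskip\noindent\textbf{Section~\ref{sec:unif}} treats the uniformization. The estimate of~\cite{HY} for the energy of $\phi$ itself loses a factor $\deg v$ at each vertex $v$. We modify $\phi$ so that each level line passes a vertex at most once. The boundary values around $v$ then have bounded variation, and their harmonic extension costs only a factor $\log\deg v$.

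\medskip\noindent\textbf{Section~\ref{sec:general}} proves Theorem~\ref{thm:general}, and \textbf{Section~\ref{sec:sharp}} constructs the examples of Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:pre}

Until the end of Section~\ref{sec:general}, $\cH$ is ergodic modulo scaling and satisfies \eqref{eq:m0}. Statements about $\cH$ hold almost surely. A function $\kappa:[0,\infty)\to(0,\infty)$ is \emph{sublinear} if it is nondecreasing and $\kappa(t)=o(t)$. Such functions may be random.

An object constructed measurably from $\cH$ is \emph{covariant} if replacing $\cH$ by $C(\cH-z)$ acts on it in the natural way. Points, subsets of $\bbC$ and maps into $\bbC$ are transformed by $w\mapsto C(w-z)$. One-forms on $M$ are multiplied by $C$. Measures on $\bbC$ are pushed forward and multiplied by $C^2$. The object may be undefined on a null event that is invariant under these operations.

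\subsection{Ergodic averages}

\begin{lemma}[\cite{GMS}]\label{lem:erg}
Let $F$ be a measurable $[0,\infty]$-valued function of cell configurations that is invariant under dilations.
\begin{enumerate}[(i)]
\item If $F(\cH)=0$ a.s., then a.s.\ $F(\cH-z)=0$ for almost every $z$.
\item If $\bbE[F]<\infty$, then a.s.\ the measures $F(\cH-rz)\,dz$ converge vaguely to $\bbE[F]\,dz$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

This is a restatement of~\cite[Lemmas 2.3, 2.7 and 2.8]{GMS}; see~\cite[Lemmas 2.3, 2.4 and 2.6]{HY} for the present setting. Part (i) is immediate from the resampling property in the first of these. For (ii), let $S_k$ be the square of side about $2^k$ containing $0$ in an independent uniform dyadic system. The other two lemmas show that the averages of $F(\cH-z)$ converge to $\bbE[F]$, simultaneously over all squares obtained by subdividing $S_k$ and its eight neighbors a fixed number of times. This is vague convergence.

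The next fact is~\cite[Lemma 2.9]{GMS}. We give a proof which uses only \eqref{eq:m0}.

\begin{lemma}\label{lem:small}
We have $\max_{H\in\cH(B_r)}\diam H=o(r)$.
\end{lemma}

\begin{proof}
Let $s_H=\max_{z\in H}|z|$. It suffices to show that for each $\e>0$ only finitely many cells satisfy $\diam H\ge\e s_H$. Let $F_N$ be $\Xi$ times the indicator that $B(0;2\e^{-1}\diam H_0)$ meets more than $N$ cells. Choose $N$ with $\pi\bbE[F_N]<\e^2/2$. If $\diam H\ge \e s_H$ and $z\in H$, then $B(z;2\e^{-1}\diam H)$ contains $B_{s_H}$, which meets more than $N$ cells once $s_H$ is large. Hence
\[
\e^2s_H^2\le\diam(H)^2=\int_H F_N(\cH-z)\,dz\le(\pi\bbE[F_N]+o(1))s_H^2 ,
\]
which is impossible for large $s_H$.
\end{proof}

\begin{lemma}\label{lem:dens}
Let $\mu$ be a covariant measure on $\bbC$. Then $\mu(B_r)/(\pi r^2)$ converges to a deterministic \emph{density} $\langle\mu\rangle\in[0,\infty]$, which is countably additive in $\mu$. If $\langle\mu\rangle<\infty$, then $\mu$ is locally finite and $r^{-2}\mu(r\,\cdot)\to\langle\mu\rangle\,dz$ vaguely. If $\langle\mu\rangle=0$, then $\mu=0$.
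\end{lemma}

\begin{proof}
Share the mass at each point equally among the cells containing it, and let $a(H)$ be the total received by $H$. Put $F=a(H_0)/\area(H_0)$ and $\langle\mu\rangle=\bbE[F]$. The measure $F(\cH-z)\,dz$ is obtained from $\mu$ by moving mass within cells. Now apply Lemmas~\ref{lem:erg} and~\ref{lem:small}, truncating $F$ if $\bbE[F]=\infty$.
\end{proof}

In the same way, a measure that puts a covariant mass $a(H)$ within distance $o(|c(H)|)$ of each cell $H$ has density $\bbE[a(H_0)/\area(H_0)]$.

\begin{lemma}\label{lem:lc}
Each of the following implies that $\cH$ is asymptotically locally connected:
\begin{enumerate}[(i)]
\item $\cH$ is connected along lines;
\item a.s.\ some homeomorphism $\varphi:M\to\bbC$ satisfies \eqref{eq:lin} with $\bA$ invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H,H'\in\cH(B_r)$ have a common point $z$. In case (i), join them by cells meeting the horizontal segment of length $\e r/2$ centered at $z$, and use Lemma~\ref{lem:small}.

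In case (ii), the segment from $\varphi(H)$ to $\varphi(H')$ has length $o(r)$. Consider the closed faces whose images meet it. Their vertices form a connected set containing $H$ and $H'$. By \eqref{eq:lin}, each such vertex $H''$ has $|c(H'')|=O(r)$, and then $|c(H'')-c(H)|=o(r)$.
\end{proof}

The proof of (i) also applies under the hypotheses of~\cite[Theorem 5.5]{HY}, since Lemma~\ref{lem:small} holds for the enlarged cells used there. Part (ii) is the ``only if'' direction of Theorems~\ref{thm:pack} and~\ref{thm:unif}. \emph{From now until the end of Section~\ref{sec:general} we assume that $\cH$ is asymptotically locally connected.}

\subsection{Frames and lifts of connected sets}

The following notion lets us handle triangulations and general maps together.

\begin{definition}
A \emph{frame} consists of a map $\cG\in\{\cM,\Mst,\Mbar\}$ and covariant non-empty compact sets $K_v\subseteq\bbC$, indexed by the vertices of $\cG$, such that:
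\begin{enumerate}
\item[(F1)] $K_u\cap K_v\ne\emptyset$ whenever $u$ and $v$ are adjacent;
\item[(F2)] for some sublinear $\kappa$, we have $K_v\subseteq B(c(H);\kappa(|c(H)|))$ whenever $v$ is equal or adjacent to the cell $H$.
\end{enumerate}
The frame is \emph{triangular} if $\cG$ is an infinite plane triangulation.
\end{definition}

By Lemma~\ref{lem:small}, taking $\cG=\cM$ and $K_H=H$ gives a frame, the \emph{basic frame}. No other is needed before Section~\ref{sec:general}. Given a frame, let $\rho_v=\diam K_v$, let $p_v$ be the lexicographically smallest point of $K_v$, and set
\[
\mu_0=\sum_v\rho_v^2\,\delta_{p_v},\qquad \mu_1=\sum_v\rho_v^2\log(1+\deg v)\,\delta_{p_v}.
\]
For the basic frame, $\langle\mu_0\rangle$ and $\langle\mu_1\rangle$ are the expectations in \eqref{eq:m0} and \eqref{eq:m1}. By (F1), every path $v_0,\dots,v_n$ satisfies
\begin{equation}\label{eq:chain}
|p_{v_0}-p_{v_n}|\le\rho_{v_0}+\dots+\rho_{v_n}.
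\end{equation}

For a triangular frame we identify $M$ with the complex formed by the triangles of $\cG$. The \emph{flower} $F_v$ is the union of $v$ with the open edges and open triangles incident to $v$; it is an open topological disk. Define $\phi:M\to\bbC$ by setting $\phi(v)=p_v$ and interpolating affinely on each triangle. As $v\to\infty$,
\begin{equation}\label{eq:small}
|p_v|\to\infty,\qquad \rho_v+\diam\phi(F_v)=o(|p_v|).
\end{equation}
Thus $\phi$ is proper. Since the cells cover $\bbC$, every point of $B_r$ is within $o(r)$ of $\phi(M)$. For continuous $U,U':M\to\bbC$ we write $U\simeq U'$ if $\sup_{\phi^{-1}(B_r)}|U-U'|=o(r)$.

For $\Gamma\subseteq\bbC$ and sublinear $\kappa$, put $\Gamma^\kappa=\bigcup_{z\in\Gamma}B(z;\kappa(|z|))$. This set is connected if $\Gamma$ is. Two successive enlargements of this kind are contained in a single one. If $\Gamma$ is a disk contained in $B_{4r}$, or the complement of one, then $\Gamma^\kappa$ lies in the $o(r)$-neighborhood of $\Gamma$.

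\begin{lemma}\label{lem:lift}
Fix a frame.
\begin{enumerate}[(i)]
\item There is a sublinear $\kappa$ with the following property. For each connected $\Gamma\subseteq\bbC$ there is a connected set of vertices $V_\Gamma$ which contains every $v$ with $K_v\cap\Gamma\neq\emptyset$, and such that $K_v\subseteq\Gamma^\kappa$ for all $v\in V_\Gamma$.
\item Suppose the frame is triangular and $U\simeq\phi$. There is a sublinear $\kappa$ such that for each connected $\Gamma\subseteq\bbC$ there is a connected $\Gamma^*\subseteq M$ with $U^{-1}(\Gamma)\subseteq\Gamma^*\subseteq U^{-1}(\Gamma^\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cells meeting $\Gamma$ form a locally finite closed cover of a connected set. So any two of them are linked by a chain in which consecutive cells share a point $z\in\Gamma$. By Definition~\ref{def:conn}, two cells containing $z$ are joined by a path of cells inside $B(z;\kappa(|z|))$, for one sublinear $\kappa$. This proves (i) for the basic frame.

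For a general frame, (F2) gives a sublinear $\kappa_1$ such that every $v$ with $K_v\cap\Gamma\ne\emptyset$ is equal or adjacent to a cell meeting $\Gamma^{\kappa_1}$. Take the cells just obtained for $\Gamma^{\kappa_1}$, together with their neighbors in $\cG$.

For (ii), \eqref{eq:small} gives a sublinear $\kappa_2$ such that $K_v$ meets $\Gamma^{\kappa_2}$ whenever $F_v$ meets $U^{-1}(\Gamma)$. Let $\Gamma^*$ be the union of the flowers $F_v$ over $v\in V_{\Gamma^{\kappa_2}}$.
\end{proof}

\section{A criterion for asymptotic linearity}\label{sec:crit}

In this section we fix a triangular frame. We also fix a conformal structure on $M$ that depends measurably on the map alone and in which the edges have zero area. For a covariant, locally square integrable, complex-valued one-form $\omega$, the area form $|\omega|^2$ is conformally invariant. By Lemma~\ref{lem:dens} the limit
\[
\cE(\omega)=\lim_{r\to\infty}\frac1{\pi r^2}\int_{\phi^{-1}(B_r)}|\omega|^2=\big\langle\phi_*|\omega|^2\big\rangle
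\]
exists and is deterministic. Let $\cA$ be the class of covariant maps $U:M\to\bbC$ which are continuous, belong to $W^{1,2}_{\rm loc}$, and satisfy $U\simeq\phi$ and $\cE(dU)<\infty$.

\begin{proposition}\label{prop:crit}
Suppose that $\cA$ is not empty. Then there is a deterministic $\bA$ with $\det\bA=\pm1$ such that a.s.\ some conformal bijection $\varphi:M\to\bbC$ satisfies \eqref{eq:lin}. If the law of $\cH$ is invariant under a rotation by an angle outside $\pi\bbZ$, then $\bA$ can be taken to be $\mathrm{diag}(1,\pm1)$.
\end{proposition}

\subsection{Existence of the harmonic corrector}

\begin{lemma}\label{lem:harm}
There are $U_n\in\cA$ with $\sup_n\cE(dU_n)<\infty$, and a harmonic map $\Phi:M\to\bbC$ with covariant differential, such that $\cE(d\Phi-dU_n)\le6\cdot4^{-n}$.
\end{lemma}

\begin{proof}
Let $e_*=\inf_{U\in\cA}\cE(dU)$, and choose $U_n\in\cA$ with $\cE(dU_n)\le e_*+8^{-n}$ for $n\ge1$. Since $\cA$ is convex, the parallelogram law gives $\cE(dU_{n+1}-dU_n)\le4\cdot8^{-n}$. So the covariant measure $\sum_n4^n\phi_*|dU_{n+1}-dU_n|^2$ has density at most $4$, and is locally finite. By the Cauchy--Schwarz inequality, $dU_n$ converges in $L^2_{\rm loc}$ to a covariant form $\omega$, and $\cE(\omega-dU_n)\le6\cdot4^{-n}$.

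We show that $\omega$ is harmonic. Given $U\in\cA$ and a vertex $v$, let $\chi_v\in W^{1,2}_0(F_v)$ be such that $U+\chi_v$ is harmonic in $F_v$. The flower is simply connected and relatively compact, hence regular for the Dirichlet problem. Thus $\chi_v$, extended by zero, is continuous. We have $|\chi_v|\le\diam U(F_v)=o(|p_v|)$ and
\[
\int_{F_v}|d(U+\chi_v)|^2=\int_{F_v}|dU|^2-\int|d\chi_v|^2 .
\]
The map $\widehat U=U+\frac13\sum_v\chi_v$ is covariant and $\widehat U\simeq\phi$. On each triangle it is the average of $U+\chi_v$ over the three vertices. Summing over the flowers that meet $\phi^{-1}(B_r)$, we get by convexity
\[
\int_{\phi^{-1}(B_r)}|d\widehat U|^2\le\int_{\phi^{-1}(B_{r+o(r)})}|dU|^2-\frac13\sum_{|p_v|<r}\int|d\chi_v|^2 .
\]
Hence $\widehat U\in\cA$, and the measure $\sum_v\|d\chi_v\|_2^2\,\delta_{p_v}$ has density at most $3(\cE(dU)-e_*)$.

Let $\chi_v^n$ be the functions obtained from $U_n$. Then $\sum_n\sum_v\|d\chi_v^n\|_2^2\,\delta_{p_v}$ has finite density, so $\|d\chi_v^n\|_2\to0$ for every $v$. On $F_v$ the form $\omega$ is therefore the $L^2$ limit of the harmonic forms $d(U_n+\chi_v^n)$. The flowers cover $M$, and $M$ is simply connected, so $\omega=d\Phi$ with $\Phi$ harmonic.
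\end{proof}

\subsection{Sublinearity of the corrector}

\begin{lemma}\label{lem:sub}
We have $\Phi\simeq\phi$.
\end{lemma}

\begin{proof}
Fix $n$ and $\delta\in(0,1/10)$. Below, $C$ does not depend on $n$, $\delta$ or $r$. By mollifying with a partition of unity, choose a smooth map $U$ with $|U-U_n|\le1$ and $\int_M|dU-dU_n|^2\le1$. Put $w=\Phi-U$. For large $r$,
\[
\int_{\phi^{-1}(B_{4r})}|dU|^2\le Cr^2,\qquad \int_{\phi^{-1}(B_{4r})}|dw|^2\le C4^{-n}r^2 .
\]
Let $s=\delta r$ and $\Lambda=s\bbZ^2\cap[-2r,2r]^2$. For $z\in\Lambda$, the coarea formula gives
\[
\int_{2s}^{2.1s}\Big(\int_{\{|U-z|=t\}}|dw|\Big)dt\le\int_{\phi^{-1}(B_{4r})}|dw|\,|dU|\le C2^{-n}r^2 .
\]
By Sard's theorem there is a regular value $t_z\in(2s,2.1s)$ of $|U-z|$ for which the inner integral is at most $C2^{-n}r/\delta$. Since $U$ is proper, the corresponding level set is a finite union of disjoint Jordan curves.

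By Lemma~\ref{lem:lift}(ii), for large $r$ the set $\{|U-z|<1.9s\}$ is contained in a connected subset of $\{|U-z|<2s\}$. Likewise $\{|U-z|\ge2.2s\}$ is contained in a connected subset of $\{|U-z|>2.1s\}$. The level set separates these two connected sets, so one of its curves does. The second set is not relatively compact and so lies outside that curve. The curve therefore bounds a Jordan domain $J_z$ with
\begin{equation}\label{eq:J}
U^{-1}(B(z;1.9s))\subseteq J_z\subseteq U^{-1}(B(z;2.2s)),\qquad \int_{\partial J_z}|dw|\le C2^{-n}r/\delta .
\end{equation}

Let $z,z'\in\Lambda$ with $|z-z'|=s$. The image $U(M)$ comes within $o(r)$ of the midpoint of $z$ and $z'$, and of the points $z+\frac32(z-z')$ and $z'+\frac32(z'-z)$. By \eqref{eq:J}, the domains $J_z$ and $J_{z'}$ intersect and neither contains the other. So their boundaries intersect. Any two of the curves $\partial J_z$ are thus linked by a chain of at most $C/\delta$ of them. It follows that for some constant $b\in\bbC$,
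\[
|w-b|\le\eta:=C2^{-n}\delta^{-2}r\quad\text{on }\bigcup_{z\in\Lambda}\partial J_z .
\]
On $\partial J_z$ we then have $|\Phi-b-z|\le\eta+2.1s$. The maximum principle extends this bound to $J_z$, and \eqref{eq:J} gives $|w-b|\le\eta+5s$ there. The domains $J_z$ cover $\phi^{-1}(B_r)$ and $U\simeq\phi$. Comparing with the value of $w$ at a fixed point, we obtain
\[
\limsup_{r\to\infty}\frac1r\sup_{\phi^{-1}(B_r)}|\Phi-\phi|\le C2^{-n}\delta^{-2}+10\delta .
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:crit}}

\textbf{Step 1: Parabolicity and polynomial growth.} Constants in this step may be random. Identify $M$ conformally with $B_R$, where $R\in\{2,\infty\}$. By Lemmas~\ref{lem:harm} and~\ref{lem:sub}, $\Phi$ is proper and $\int_{\{|\Phi|\le t\}}|d\Phi|^2\le Ct^2$ for $t\ge1$. Let $t_0=1+\max_{\overline\bbD}|\Phi|$. For $\lambda\ge1$ put
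\[
g=\min\{\log^+(|\Phi|/t_0),\lambda\}.
\]
Summing over dyadic ranges of $|\Phi|$ gives $\int|\nabla g|^2\le C\lambda$. Since $g=0$ on $\overline\bbD$, the Cauchy--Schwarz inequality bounds the mean $\bar g(t)$ of $g$ on $\partial B_t$:
\begin{equation}\label{eq:mean}
\bar g(t)\le C\sqrt{\lambda\log t},\qquad 1<t<R .
\end{equation}
If $R=2$, then $\bar g(t)=\lambda$ for $t$ close to $2$. This contradicts \eqref{eq:mean} for large $\lambda$, so $R=\infty$.

Now let $x$ be a point with $|\Phi(x)|\ge et_0$, and take $\lambda=\log(|\Phi(x)|/t_0)$. By the maximum principle, each circle $\partial B_t$ with $t>|x|$ contains a point where $g=\lambda$. By the energy bound, $g$ oscillates by at most $C\sqrt\lambda$ on one such circle with $t<2|x|$. So \eqref{eq:mean} yields $\lambda\le C\log(2|x|)$. Thus $\Phi$ grows at most polynomially, and its coordinates $\Phi_1,\Phi_2$ are harmonic polynomials.

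\medskip\noindent\textbf{Step 2: $\Phi$ is affine.} Every point of $B_r$ is within $o(r)$ of $\Phi(M)$, so $\Phi_j$ is not constant. Hence $\partial_z\Phi_j$ is a nonzero holomorphic polynomial, and $d\Phi_j$ has finitely many zeros. For each zero $x$, put at $\phi(x)$ a mass equal to the total area of the cells containing $\phi(x)$. This is a finite covariant measure, so it has density zero and vanishes by Lemma~\ref{lem:dens}. Therefore $\partial_z\Phi_j$ has no zeros and is constant. We conclude that $\Phi=\mathbf L\zeta+b$, where $\zeta:M\to\bbC$ is conformal and $\mathbf L$ is real linear. As $\Phi$ is proper, $\mathbf L$ is invertible.

\medskip\noindent\textbf{Step 3: The matrix.} Here we follow~\cite[Section 4.4]{HY}. Given $\zeta$, the matrix $\mathbf L$ is determined by $\mathbf L\zeta(H)=c(H)+o(|c(H)|)$. So $\mathbf G=\mathbf L\mathbf L^{\rm T}/|\det\mathbf L|$ and the sign of $\det\mathbf L$ do not depend on $\zeta$, and are invariant under translations and dilations of $\cH$. By ergodicity they are deterministic. Put $\bA=\mathrm{diag}(1,\operatorname{sgn}\det\mathbf L)\,\mathbf G^{-1/2}$. Then $\bA\mathbf L$ is a positive multiple of a rotation, so $\varphi=\bA\Phi$ is conformal. We have $\varphi\simeq\bA\phi$, which implies \eqref{eq:lin} by (F2) and \eqref{eq:small}.

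Rotating $\cH$ conjugates $\mathbf G$ by the same rotation. Under the invariance assumption this forces $\mathbf G$ to be the identity.\qed

\section{Convergence under the circle packing}\label{sec:pack}

In this section we fix a triangular frame for which $\cG$ is simple and $\langle\mu_0\rangle<\infty$. Take a packing $(D_v)$ of $\cG$ with carrier $\bbC$ or $\bbD$, and identify $M$ with the carrier. Let $o_v$ and $r_v$ be the center and radius of $D_v$, and let $2D_v$ be the concentric closed disk of radius $2r_v$.

For a curve $\gamma$ in the carrier, let $V(\gamma)$ be the set of vertices whose disks meet $\gamma$. Each triangle consists of three sectors and an interstice bounded by three mutually tangent disks. Hence, if $V(\gamma)\neq\emptyset$, then $V(\gamma)$ is connected in $\cG$, and each point of $\gamma$ lies in a closed triangle with a vertex in $V(\gamma)$.

\subsection{Parabolicity and the doubled disks}

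The two lemmas here are vertex extremal length arguments in the manner of~\cite{HS,GJN} and~\cite[Section 3.3]{HY}.

\begin{lemma}\label{lem:weight}
For all $\eta,\e\in(0,1)$ there is $\delta>0$ such that the following holds for all large $r$ and all $z$ with $|z|\le r$. There are weights $m(v)\ge0$ with $\sum_v m(v)^2\le\eta^2$, such that $\sum_{v\in P}m(v)\ge1$ for every connected set of vertices $P$ containing some $u,u'$ with $|p_u-z|<\delta r$ and $|p_{u'}-z|\ge\e r$.
\end{lemma}

\begin{proof}
Fix $N$, and let $\delta=2^{-N}\e$ and $s_k=2^{-k}\e r$ for $1\le k\le N$. Put $m(v)=2\rho_v/(Ns_k)$ if $s_k\le|p_v-z|<2s_k$, and $m(v)=0$ for all other $v$. A simple path from $u$ to $u'$ crosses each of these $N$ annuli. By \eqref{eq:chain} and \eqref{eq:small}, the sum of $\rho_v$ over its vertices in the $k$th annulus is at least $s_k-o(r)\ge s_k/2$. So its weight is at least $1$. By the vague convergence in Lemma~\ref{lem:dens}, uniformly in $z$ for large $r$,
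\[
\sum_vm(v)^2\le\sum_{k=1}^N\frac{4\mu_0(B(z;2s_k))}{N^2s_k^2}\le\frac{4(4\pi\langle\mu_0\rangle+1)}{N}.
\]
Take $N$ large.
\end{proof}

\begin{lemma}\label{lem:double}
The carrier is $\bbC$, and $\sup_{x\in2D_v}|\phi(x)-p_v|=o(|p_v|)$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Suppose the carrier is $\bbD$, and fix a vertex $v$. For each vertical chord $\gamma$ through $D_v$, the set $V(\gamma)$ is connected, infinite and contains $v$. Apply Lemma~\ref{lem:weight} with $z=0$ and $r$ large, and integrate over these chords. Since $\sum_ur_u^2\le1$, we get $2r_v\le\sum_u2r_um(u)\le2\eta$. This is false for small $\eta$.

For the second claim, fix $\e\in(0,1)$ and let $r=|p_v|$ be large. Suppose that $a\in2D_v$ satisfies $|\phi(a)-p_v|\ge3\e r$. Apply Lemma~\ref{lem:lift}(ii) to $\bbC\setminus B(p_v;3\e r)$. It shows that $a$ lies in an unbounded connected set on which $|\phi-p_v|\ge2\e r$. For $t\in(|a-o_v|,|a-o_v|+r_v)$, the circle $\gamma_t=\partial B(a;t)$ meets both this set and $D_v$. Thus $V(\gamma_t)$ is connected and contains $v$, and by \eqref{eq:small} it contains a vertex $u'$ with $|p_{u'}-p_v|\ge\e r$.

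Let $\ell_u$ be the length of the interval of $t\le3r_v$ for which $\gamma_t$ meets $D_u$. The set $D_u\cap\overline{B(a;3r_v)}$ contains a disk of diameter $\ell_u$, so $\sum_u\ell_u^2\le36r_v^2$. Take the weights of Lemma~\ref{lem:weight} with $z=p_v$ and $\eta=1/7$. Integrating over $t$ gives $r_v\le\sum_um(u)\ell_u\le6r_v/7$, a contradiction.
\end{proof}

The packing is now known to be unique up to maps $z\mapsto az+b$. So it gives $M$ a conformal structure that depends only on the map. This dependence is measurable; see~\cite[Proposition 3.4]{HY}. The conformal bijections $M\to\bbC$ are exactly the circle packings with carrier $\bbC$.

\subsection{Proof of Theorem~\ref{thm:pack}}

\begin{proposition}\label{prop:pack}
For the conformal structure of the circle packing, $\cA$ is not empty.
\end{proposition}

\begin{proof}
Define
\[
\sigma=\sum_v\frac{\rho_v}{r_v}\mathbf 1_{2D_v},\qquad d_\sigma(x,y)=\inf_\gamma\int_\gamma\sigma\,ds,
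\]
where $\gamma$ runs over polygonal curves from $x$ to $y$. By Lemma~\ref{lem:double} the sum is locally finite. The pseudometric $d_\sigma$ does not depend on the choice of the packing.

\medskip\noindent\textbf{Step 1: The area of $\sigma$.} We use Bojarski's maximal function argument~\cite{Boj}, which is a standard way to compare discrete and continuous moduli; see e.g.~\cite{BK}. Let $g\ge0$ be in $L^2(\bbC)$, with Hardy--Littlewood maximal function $g^*$. Then $\int_{2D_v}g\le9\int_{D_v}g^*$ and $\|g^*\|_2\le C\|g\|_2$. By duality,
\[
\Big\|\sum_v a_v\mathbf 1_{2D_v}\Big\|_2\le C\Big\|\sum_v a_v\mathbf 1_{D_v}\Big\|_2\qquad\text{for all }a_v\ge0 .
\]
For large $r$, Lemma~\ref{lem:double} shows that only vertices with $|p_v|<2r$ contribute to $\sigma$ on $\phi^{-1}(B_r)$. Hence
\begin{equation}\label{eq:area}
\int_{\phi^{-1}(B_r)}\sigma^2\le C\mu_0(B_{2r})=O(r^2).
\end{equation}

\medskip\noindent\textbf{Step 2: Lengths.} We claim that for some sublinear $\kappa$, every polygonal curve $\gamma$ on which $|\phi|\le s$ satisfies
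\begin{equation}\label{eq:length}
\diam\phi(\gamma)\le\int_\gamma\sigma\,ds+\kappa(s).
\end{equation}
If $\gamma$ is a point or meets no disk, it lies in one triangle and \eqref{eq:small} applies. Otherwise \eqref{eq:chain} and \eqref{eq:small} give $\diam\phi(\gamma)\le\sum_{v\in V(\gamma)}\rho_v+o(s)$. Let $D=\diam\gamma$.

If $v\in V(\gamma)$ and $r_v<D/4$, then $\gamma$ crosses $2D_v\setminus D_v$. So the term of $\sigma$ indexed by $v$ contributes at least $\rho_v$ to the integral. Each of the remaining disks contains a disk of radius $D/4$ that meets $\gamma$. These smaller disks have disjoint interiors and lie in a disk of radius $3D/2$. So at most $36$ vertices remain, and each has $\rho_v=o(s)$. This proves \eqref{eq:length}.

\medskip\noindent\textbf{Step 3: The map.} Following McShane's formula for Lipschitz extensions, put
\[
X_1(x)=\inf_{y\in M}\big(\re\phi(y)+2d_\sigma(x,y)\big).
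\]
Clearly $X_1\le\re\phi$. Let $|\phi(x)|\le r$, let $\gamma$ go from $x$ to $y$, and put $s=\max\{r,\max_\gamma|\phi|\}$. Then $\diam\phi(\gamma)$ is at least $|\phi(x)-\phi(y)|$ and at least $s-r$. Using \eqref{eq:length} once for each bound,
\[
\re\phi(y)+2\int_\gamma\sigma\,ds\ge\re\phi(x)+(s-r)-2\kappa(s).
\]
Since $\inf_{s\ge r}(s-r-2\kappa(s))\ge-o(r)$, the function $X_1$ is finite and $X_1\simeq\re\phi$. It is $2$-Lipschitz for $d_\sigma$. Hence it is locally Lipschitz, with $|\nabla X_1|\le2\sigma$ almost everywhere.

Define $X_2$ in the same way from $\im\phi$. The map $X_1+iX_2$ is covariant, and it belongs to $\cA$ by \eqref{eq:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Apply Propositions~\ref{prop:pack} and~\ref{prop:crit} to the basic frame. The converse is Lemma~\ref{lem:lc}(ii).
\end{proof}

\section{Convergence under the uniformization map}\label{sec:unif}

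In this section we first construct a function on the faces whose variation around each vertex is controlled. We then extend it to the equilateral surface.

\subsection{A function of bounded variation on the faces}\label{sec:faces}

Fix a frame, not necessarily triangular. Let $I_v$ be the smallest interval containing $\im K_v$. For $y\in\bbR$, let $Z_y\subseteq M$ be the closed subgraph of $\cG$ induced by the vertices with $y\in I_v$.

Say that a set \emph{contains the north} if it contains all but finitely many terms of each sequence of vertices with $|p_v|\to\infty$ and $\arg p_v\to\pi/2$. Define containing the \emph{south} with $-\pi/2$ instead. These notions are invariant under translations and dilations.

Apply Lemma~\ref{lem:lift}(i) to the sector $p_v+\{z:\im z\ge|z|/2\}$. We get a connected set of vertices containing $v$ and the north. Each of its vertices $u$ satisfies $I_u\subseteq(\im p_v-\kappa'(|p_v|),\infty)$, where
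\[
\kappa'(t)=\sup_{s\ge0}\big(\kappa(t+s)-s/2\big)
\]
is sublinear. The quantity $\im p_v-\kappa'(|p_v|)$ takes arbitrarily large values. So for each $y$, exactly one component $N_y$ of $M\setminus Z_y$ contains the north. Similarly one component $S_y$ contains the south. Moreover,
\begin{equation}\label{eq:NS}
v\in N_y\ \text{ if }\ y\le\im p_v-\kappa'(|p_v|),\qquad v\in S_y\ \text{ if }\ y\ge\im p_v+\kappa'(|p_v|).
\end{equation}
The open faces in $N_y$ are connected to each other across edges not in $Z_y$, and the same holds for $S_y$.

\begin{lemma}\label{lem:sep}
If the frame is triangular, then $N_y\ne S_y$ for all $y$.
\end{lemma}

\begin{proof}
Call a triangle \emph{upper} if it has a vertex with $I_v\subseteq(y,\infty)$, and \emph{lower} if it has one with $I_v\subseteq(-\infty,y)$. By (F1), no triangle is both. An edge not in $Z_y$ has an endpoint with $y\notin I_v$, so the triangles on its two sides are both upper or both lower. Hence all triangles of $N_y$ are upper and all triangles of $S_y$ are lower.
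\end{proof}

The next construction is a discrete version of Lebesgue's straightening of a function to a monotone one.

\begin{lemma}\label{lem:bv}
Suppose that $N_y\neq S_y$ for all $y$. Then there is a real function $h_2$ on the faces of $\cG$, which transforms like an imaginary part under translations and dilations, with the following property. If $f_1,\dots,f_n$ are the faces at the successive corners of a vertex $v$, and $f_{n+1}=f_1$, then
\begin{equation}\label{eq:bv}
\max_j|h_2(f_j)-\im p_v|\le\kappa'(|p_v|),\qquad\sum_{j=1}^n|h_2(f_{j+1})-h_2(f_j)|\le2\rho_v .
\end{equation}
\end{lemma}

\begin{proof}
Delete the faces of $N_y$ from the dual graph, and let $Q_y$ be the component of what remains that contains the faces of $S_y$. Every other component is adjacent to a face of $N_y$. Thus both $Q_y$ and its complement are connected in the dual graph. An edge that separates $Q_y$ from its complement has a face of $N_y$ on exactly one side, so it belongs to $Z_y$.

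It follows that the sequence $\mathbf 1\{f_j\in Q_y\}$ is constant unless $y\in I_v$. We claim that it changes value at most twice around $v$. If not, four corners in cyclic order lie alternately in $Q_y$ and in its complement. Join the first to the third by a simple dual path in $Q_y$, and close this path through $v$. The resulting Jordan curve separates the second corner from the fourth, and it is disjoint from every dual path in the complement of $Q_y$. This contradicts the connectedness of the complement.

Now set
\[
h_2(f)=\int_\bbR\big(\mathbf 1\{f\notin Q_y\}-\mathbf 1\{y<0\}\big)\,dy .
\]
If $v\in N_y$ then all faces at $v$ lie outside $Q_y$, and if $v\in S_y$ then they all lie in $Q_y$. So \eqref{eq:NS} shows that the integral converges and gives the first bound. The sum in \eqref{eq:bv} is at most $2|I_v|\le2\rho_v$ by the previous paragraph.
\end{proof}

Interchanging the two axes gives a function $h_1$ with the same properties for the real part. Then $h=h_1+ih_2$ is covariant.

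\subsection{Proof of Theorem~\ref{thm:unif}}

\begin{lemma}\label{lem:ext}
Let $g:\bbR/n\bbZ\to\bbC$ be continuous and affine on each interval $[j,j+1]$, with total variation $T$. Its bounded harmonic extension to $(\bbR/n\bbZ)\times[0,\infty)$ has Dirichlet energy at most $CT^2\log(1+n)$, with $C$ universal.
\end{lemma}

\begin{proof}
Write $g(\theta)=\sum_k\hat g_ke^{2\pi ik\theta/n}$. The energy equals $2\pi\sum_k|k||\hat g_k|^2$. The derivative $g'$ is constant on unit intervals and has $L^1$ norm $T$. Its $k$th Fourier coefficient is therefore at most $\frac Tn\min\{1,n/|k|\}$ in modulus. Hence $|\hat g_k|\le\frac{T}{2\pi|k|}\min\{1,n/|k|\}$ for $k\neq0$, and the bound follows by summation.
\end{proof}

\begin{proposition}\label{prop:unif}
Take a triangular frame with $\langle\mu_1\rangle<\infty$, and give $M$ the conformal structure in which the triangles of $\cG$ are equilateral. Then $\cA$ is not empty.
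\end{proposition}

\begin{proof}
Lemmas~\ref{lem:sep} and~\ref{lem:bv} provide the function $h$. Draw the dual graph in $M$ by joining the center of each triangle to the midpoints of its sides. Let $X$ be equal to $h(f)$ at the center of $f$, and affine in arc length along each dual edge.

The dual graph cuts $M$ into pieces $P_v$, where $P_v$ consists of $n=\deg v$ congruent kites with apex $v$. Parametrize $\partial P_v$ at constant speed by $\gamma:\bbR/n\bbZ\to\partial P_v$, with the centers of the triangles at the integers. Using dilations centered at $v$, write the points of $P_v\setminus\{v\}$ as $e^{-\tau}\gamma(\theta)$ with $\tau\ge0$.

Place one kite in the plane with $v$ at the origin. In the conformal coordinate $\log x$, the parametrization reads $(\theta,\tau)\mapsto\log\gamma(\theta)-\tau$. Here $|\gamma'/\gamma|$ is bounded above and $|\im(\gamma'/\gamma)|$ is bounded below, by the same constants for all kites. So this is a quasiconformal map from the half-cylinder onto $P_v\setminus\{v\}$, with a universal constant.

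Extend $X$ to $P_v$ by transporting the harmonic extension of $X\circ\gamma$ from the half-cylinder. The extension is continuous, also at $v$, and its values lie in the convex hull of the $h(f)$ with $f\ni v$. By \eqref{eq:bv} and Lemma~\ref{lem:ext},
\[
\int_{P_v}|dX|^2\le C\rho_v^2\log(1+\deg v).
\]
The pieces agree along the dual edges, so $X$ is continuous and lies in $W^{1,2}_{\rm loc}$. It is covariant, it satisfies $X\simeq\phi$ by \eqref{eq:bv}, and $\cE(dX)\le C\langle\mu_1\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Apply Propositions~\ref{prop:unif} and~\ref{prop:crit} to the basic frame. The converse is Lemma~\ref{lem:lc}(ii).
\end{proof}

\section{Extensions to general planar maps}\label{sec:general}

In this section $\cH$ is connected along lines. We build frames on $\Mst$ and $\Mbar$ in which every face vertex is represented by a single point. Such vertices contribute nothing to $\mu_0$ or $\mu_1$, whatever their degree.

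\begin{lemma}\label{lem:K5}
For the basic frame, $N_y\ne S_y$ for all $y$. The same holds with the axes interchanged.
\end{lemma}

\begin{proof}
We argue for a fixed realization. After a translation we may assume that $y=0$. Suppose that $N_0=S_0$. With $\kappa$ from Lemma~\ref{lem:lift}(i), fix $T$ such that $\kappa(t)<t$ for $t\ge T$. That lemma, applied to the rays $\pm i[T,\infty)$, shows that cells $H^\pm$ containing $\pm iT$ lie in $N_0$ and $S_0$ respectively. So some curve $\beta$ in $M\setminus Z_0$ joins $H^+$ to $H^-$.

Draw the complete graph $K_5$ in $\bbC$ with vertices $\pm1,\pm i,3$. Use the four sides and the two diagonals of the square with corners $\pm1,\pm i$, and four arcs from $3$ outside the square, so that only the two diagonals cross. Dilate this drawing by a large factor $R$ and choose a cell containing each vertex. We lift the edges to curves in $M$ between these cells.
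\begin{itemize}
\item The horizontal diagonal is lifted to a path of cells meeting $[-R,R]$, which exists by connectivity along lines. This path lies in $Z_0$.
\item The vertical diagonal is lifted to a path in $V_{i[T,R]}$, followed by $\beta$, followed by a path in $V_{-i[T,R]}$. This curve avoids $Z_0$.
\item Every other edge $\Gamma$ is lifted to a path in $V_\Gamma$.
\end{itemize}
Apart from the fixed curve $\beta$, each lift consists of cells within $o(R)$ of its edge. The lifts of the third kind leave every compact subset of $M$ as $R\to\infty$. So for large $R$, any two edges without a common vertex have disjoint lifts. This is impossible: by the van Kampen--Flores theorem~\cite[Theorem 5.1.1]{Mat}, every continuous map from $K_5$ to the plane sends some two disjoint edges to intersecting sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:lc}, $\cH$ is asymptotically locally connected. Lemmas~\ref{lem:K5} and~\ref{lem:bv} give a covariant function $h$ on the faces of $\cM$. Define
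\[
K_{v_f}=\{h(f)\},\qquad K_{v_e}=\{h(f):f\ni e\},\qquad K_H=\{h(f):f\ni H\}.
\]
These sets satisfy (F1) on both $\Mst$ and $\Mbar$. They satisfy (F2) by the first bound in \eqref{eq:bv}. The second bound gives
\begin{equation}\label{eq:newframe}
\diam K_{v_f}=0,\qquad \diam K_H\le4\diam H,\qquad\sum_{e\ni H}\diam K_{v_e}\le4\diam H .
\end{equation}

(i) The map $\Mst$ is a simple triangulation. Its frame has $\langle\mu_0\rangle<\infty$ by \eqref{eq:newframe} and \eqref{eq:m0}. Apply Propositions~\ref{prop:pack} and~\ref{prop:crit}.

(ii) The map $\Mbar$ is a triangulation without loops, in which $H$ has degree $2\deg H$ and $v_e$ has degree $4$. Its frame has $\langle\mu_1\rangle<\infty$ by \eqref{eq:newframe} and \eqref{eq:m1}. So Proposition~\ref{prop:unif} gives an element of $\cA$ for the equilateral structure on $\Mbar$. Quasiconformal maps preserve $W^{1,2}_{\rm loc}$ and change energies by a bounded factor. By Proposition~\ref{prop:crit}, it therefore suffices to show that the polygon and disk structures are uniformly quasiconformal to the equilateral one.

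Let $f$ have degree $p$, and consider one of the $2p$ triangles of $\Mbar$ in $f$, placed with $v_f$ at the origin. Parametrize the side opposite to $v_f$ at constant speed on $[0,1]$. Call the parametrization $\gamma$ in the equilateral structure, and $\gamma_p$ in the polygon or the disk. Both $|\gamma_p'/\gamma_p|$ and $|\im(\gamma_p'/\gamma_p)|$ are comparable to $1/p$, uniformly in $p\ge3$. Taking logarithms, we see that
\[
e^{-\tau}\gamma(\theta)\mapsto e^{-\tau/p}\gamma_p(\theta),\qquad\tau\ge0,\ \theta\in[0,1],
\]
is quasiconformal with a universal constant. These maps agree along common edges, so they form the required homeomorphism.
\end{proof}

\section{Optimality of the moment conditions}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. Both examples are tilings by rectangles in which three tiles meet at each corner, and two tiles are adjacent when they intersect. Their maps are thus simple triangulations, and they are connected along lines. They are built from i.i.d.\ horizontal strips. We make them stationary by a uniform shift in $[0,1]\times[0,2]$, which we suppress in the notation. They are then ergodic, and in particular ergodic modulo scaling.

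\subsection{Thin cells}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Choose $t_k\ge2^{k+2}$ with $\psi(t_k)\le2^{-k}t_k$, and let $n_k$ be the largest even integer at most $t_k-1$. Let $(L_j)_{j\in\bbZ}$ be i.i.d., with a law proportional to $\sum_kn_k^{-1}\delta_{n_k}$. Then $\bbE[L_0]=\infty$ and $\bbE[\psi(L_0+1)]<\infty$.

Divide the strip $\bbR\times[j,j+1]$ into $L_j$ rows of equal height. Fill each row with bricks of width $1$, with offsets alternating between $0$ and $1/2$. The map is the triangular lattice. In strip $j$ the ratio $\diam^2/\area$ equals $L_j+1/L_j$, so $\bbE[\psi(\Xi)]<\infty$.

The circle packing and the uniformization are both the regular drawing of the lattice, up to similarity. A cell on the imaginary axis at height $r$ is at graph distance at least $L_1+\dots+L_{\lfloor r\rfloor-1}$ from $H_0$. By the law of large numbers this distance divided by $r$ tends to infinity, so \eqref{eq:lin} fails.
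\end{proof}

\subsection{Large degrees}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Choose $t_k$ with $\log t_k\ge2^{k+1}$ and $\psi(t_k)\le2^{-k}\log t_k$, and let $n_k$ be the largest even integer at most $t_k$. Let $(L_j)_{j\in\bbZ}$ be i.i.d., with a law proportional to $\sum_k(\log n_k)^{-1}\delta_{n_k}$. Then $\bbE[\log L_0]=\infty$ and $\bbE[\psi(L_0)]<\infty$. Write $L_j=2d_j+6$.

In the strip $\bbR\times[j,j+1]$, place a column of $d_j$ squares of side $1/d_j$ centered on each line $\re z\in\bbZ+j/2$. The rectangles between consecutive columns are the remaining cells, which we call bricks. Each square has degree $4$. A brick of strip $j$ has $d_j$ neighbors on each side, three above and three below, so its degree is $L_j$. Thus $\Xi$ is bounded and $\bbE[\psi(\deg H_0)]<\infty$.

Translation by $1$ induces a conformal automorphism $\vartheta$ of $M$ without fixed points. For each column, consider the path in $\cM$ through its squares, with the two endpoints removed. The union of these paths in strip $j$ with the flowers of the bricks of strip $j$ is a $\vartheta$-invariant open strip in $M$. Its quotient $A_j$ is a homotopically nontrivial annulus in $M/\vartheta$. The annuli $A_j$ with $j$ even are disjoint.

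We bound the modulus of $A_j$ from below, by which we mean the extremal length of the curves joining its two ends. The flower of a brick consists of $L_j$ equilateral triangles. By symmetry it is conformally equivalent to $\bbD$, with its boundary edges sent to arcs of equal length. We may arrange that the four top edges form an arc centered at $i$ and the four bottom edges an arc centered at $-i$. Then $A_j$ is obtained by gluing the two remaining arcs by $z\mapsto-\bar z$, and $|z-i|$ is a continuous function on $A_j$. This function is at most $4\pi/L_j$ on the top arc and at least $1$ on the bottom arc. Consider the metric $|dz|/|z-i|$ on the set where $4\pi/L_j\le|z-i|\le1$. Every curve joining the two ends has length at least $\log(L_j/4\pi)$, and the area is at most $\pi\log(L_j/4\pi)$. Hence
\begin{equation}\label{eq:mod}
\operatorname{mod}A_j\ge\frac1\pi\log\frac{L_j}{4\pi}.
\end{equation}

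Suppose that a conformal bijection $\varphi:M\to\bbC$ satisfies \eqref{eq:lin} for some matrix. Then $\varphi\vartheta\varphi^{-1}$ is a translation by some $a\ne0$, and $M/\vartheta$ is the cylinder $\bbC/a\bbZ$. Each $A_j$ is covered by the closed flower of one brick next to the imaginary axis. By \eqref{eq:lin}, the annuli $A_2,A_4,\dots,A_{2N}$ therefore lie in a part of the cylinder of height $O(N)$. The series law for extremal length gives $\sum_{j=1}^N\operatorname{mod}A_{2j}=O(N)$. Since $\bbE[\log L_0]=\infty$, this contradicts \eqref{eq:mod} and the law of large numbers.
\end{proof}

\begin{thebibliography}{HWWM26}

\bibitem[ARST20]{ARST} K.~Astala, S.~Rohde, E.~Saksman and T.~Tao. Homogenization of iterated singular integrals with applications to random quasiconformal maps. arXiv:2006.11602.

\bibitem[BK02]{BK} M.~Bonk and B.~Kleiner. Quasisymmetric parametrizations of two-dimensional metric spheres. \emph{Invent. Math.} 150 (2002), 127--183.

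\bibitem[Boj88]{Boj} B.~Bojarski. Remarks on Sobolev imbedding inequalities. In \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988.

\bibitem[GJN19]{GJN} O.~Gurel-Gurevich, D.~C.~Jerison and A.~Nachmias. A combinatorial criterion for macroscopic circles in planar triangulations. arXiv:1906.01612.

\bibitem[GMS22]{GMS} E.~Gwynne, J.~Miller and S.~Sheffield. An invariance principle for ergodic scale-free random environments. \emph{Acta Math.} 228 (2022), 303--384.

\bibitem[GR11]{GR} J.~T.~Gill and S.~Rohde. On the Riemann surface type of random planar maps. arXiv:1101.1320.

\bibitem[HS95]{HS} Z.-X.~He and O.~Schramm. Hyperbolic and parabolic packings. \emph{Discrete Comput. Geom.} 14 (1995), 123--149.

\bibitem[HWWM26]{HWWM} W.~Huang, R.~Wang, Y.~Wu and D.~Meng. Le Gall's metric conjecture for circle packings of uniform simple triangulations. arXiv:2612.01876.

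\bibitem[HY26a]{HY} N.~Holden and P.~Yu. Circle packing and Riemann uniformization of random planar maps in an ergodic scale-free environment. arXiv:2603.06528.

\bibitem[HY26b]{HYtree} N.~Holden and P.~Yu. The circle packing and Riemann uniformization embedding of tree-weighted planar maps converge to Liouville quantum gravity. arXiv:2610.10505.

\bibitem[IM19]{IM} O.~Ivrii and V.~Markovi\'c. Homogenization of random quasiconformal mappings and random Delauney triangulations. arXiv:1905.07932.

\bibitem[Mat03]{Mat} J.~Matou\v sek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem[Ope26]{FK} OpenAI. Canonical conformal limits of subcritical FK planar maps. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Sch91]{Sch} O.~Schramm. Rigidity of infinite (circle) packings. \emph{J. Amer. Math. Soc.} 4 (1991), 127--149.

\end{thebibliography}
\end{document}
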